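\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lcal}{\mathcal{L}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}

\title{Mean Field Games with local terminal cost: H\"older regularity and blow-up of the gradient in the superquadratic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study viscous Mean Field Games with Hamiltonian $|p|^\gamma/\gamma$, $\gamma>2$, whose terminal cost is an increasing function of the pointwise value of the final density. For bounded monotone running costs we obtain a unique solution, in every dimension and whatever the growth of the terminal cost. Its value function is H\"older continuous with every exponent below $1-1/(\gamma-1)$. We then show that Lipschitz bounds can fail, and that this exponent is asymptotically optimal. For any $\nu\in(0,1)$ and $\gamma$ large, a constant initial density and a cosine potential produce a value function which is not of class $C^{1-\nu/\gamma}$. This happens already in dimension one, for all increasing power couplings.
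\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35B65, 35B44, 49N80}

\section{Introduction}

This paper is concerned with the behavior at the final time of solutions to the second order Mean Field Games system
\begin{equation}\label{e:sys}
\begin{cases}
-u_t-\Delta u+H(\nabla u)=f(m) & \text{in } \T^N\times(0,T)\\
m_t-\Delta m-\dive(m\nabla H(\nabla u))=0 & \text{in } \T^N\times(0,T)\\
m(0)=m_0,\qquad u(T)=g(m(T))+V & \text{on } \T^N.
\end{cases}
\end{equation}
Here $T>0$, $N\ge1$, and $\T^N=\R^N/(2\pi\mathbb Z)^N$ carries the normalized Lebesgue measure. The datum $m_0$ is a smooth positive probability density, $V$ is Lipschitz, and
\[
H(p)=\frac1\gamma|p|^\gamma,\qquad \gamma>2.
\]
Both couplings are local, and we always require that
\begin{equation}\label{e:mono}
f\in C^1((0,+\infty))\ \text{ and }\ g:[0,+\infty)\to\R\ \text{ are nondecreasing.}
\end{equation}

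\medskip

Systems like \eqref{e:sys} go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The unknown $u$ is the value function of a small player, $-\nabla H(\nabla u)$ is the optimal velocity, and $m$ is the density of the population. The term $g$ penalizes players who end the game in a crowded place. We refer to \cite{CP} for an introduction.

The regularity theory has been developed mostly for terminal costs which are fixed, or depend on $m(T)$ through a smoothing operator. The obstacle is then the growth of $f$. Classical solutions exist if $f$ is bounded, if $H$ is purely quadratic and $f$ is a positive power \cite{CLLP}, or under restrictions linking the growth of $f$ to $\gamma$ and $N$ \cite{GPS,CG}. Much less is known for local terminal costs. Weak solutions were obtained in \cite{Por} for Hamiltonians with at most quadratic growth, and strong ones in \cite{Amb} under smallness conditions. A linear example in \cite{CGM} shows that short time existence may fail, but there the terminal cost is \textit{decreasing}. In the monotone case, smoothness is listed as unknown in the recent survey \cite[Open problem 3.9]{Gof}.

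Two special cases suggest that solutions should be smooth. If $\gamma=2$ and $f=0$, then $\phi=me^{u/2}$ solves the forward heat equation, and the final condition reads
\[
m(T)\,e^{g(m(T))/2}=\phi(T)\,e^{-V/2}.
\]
Hence $m(T)$ and $u(T)$ are as regular as $g$ and $V$. Without diffusion, the system reduces to a scalar elliptic equation with an oblique boundary condition, which is classically solvable under suitable structure conditions \cite{Mun}. Neither reduction is available for \eqref{e:sys}. There the map $u(T)\mapsto m(T)$ is nonlinear, nonlocal and of order zero, so that no bootstrap argument can start.

Our purpose is to find out how much regularity survives. The relevant exponent is
\[
\sigma=\frac{\gamma-2}{\gamma-1}=1-\frac1{\gamma-1},
\]
for which $u\mapsto r^{-\sigma}u(rx,r^2t)$ preserves the homogeneous Hamilton-Jacobi equation. It is familiar from the stationary estimates of \cite{CDLP}. We prove the following two results.

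\begin{theorem}\label{th:holder}
Assume \eqref{e:mono}. Suppose that $f$ is bounded, that $g$ is a homeomorphism of $[0,+\infty)$ onto itself, and that $g(m)\le C_gm^\beta$ on $[0,1]$ for some $C_g,\beta>0$. Then \eqref{e:sys} has a unique solution $(u,m)$, and
\[
\sup_{0\le t\le T}\|u(t)\|_{C^\theta(\T^N)}<+\infty\qquad\text{for every }\theta\in(0,\sigma).
\]
\end{theorem}

\begin{theorem}\label{th:blowup}
For every $\nu\in(0,1)$ there exists $\gamma_\nu$ with the following property. Let $\gamma\ge\gamma_\nu$, $T>0$ and $N\ge1$. Assume \eqref{e:mono}, and that $g$ is of class $C^1$ near $1$, with $g'(1)>0$. Let
\[
m_0\equiv1,\qquad V(x)=\frac1n\,v(nx_1),
\]
where $v(y)=A\cos y$ or, more generally, $v$ is any even $2\pi$-periodic $C^1$ function with $|v'(y)+A\sin y|\le1$. If $A\ge A_0(\nu,\gamma,g)$ and $n\ge n_0(A,\nu,\gamma,f,g,T)$ is an integer, then \eqref{e:sys} has a unique solution. It satisfies $1/2\le m\le2$, but
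\[
u(T),\ m(T)\notin C^{1-\nu/\gamma}(\T^N).
\]
In particular $\|\nabla u(t)\|_\infty\to+\infty$ as $t\to T$.
\end{theorem}

By a solution we mean a pair $u,m\in C^{2,1}(\T^N\times[0,T))$, with $m>0$, which satisfies \eqref{e:sys} pointwise. At the final time we ask that $u$ be continuous on $\T^N\times[0,T]$, and that $m(t)$ converge weakly, as a measure, to a continuous function $m(T)$. Any pair which is classical up to time $T$ is a solution. Thus Theorem \ref{th:blowup} also gives a negative answer to the question in \cite{Gof}.

Theorem \ref{th:holder} puts no restriction on $N$, on $T$, or on the growth of $g$ at infinity. Theorem \ref{th:blowup} covers $f(m)=m^\alpha$ and $g(m)=m^\beta$ for all $\alpha,\beta>0$. Both theorems apply to $f=0$, $g(m)=m$, $v=A\cos y$, where all the data are analytic if $\gamma$ is an even integer. Let $\theta^*(\gamma)$ be the supremum of the H\"older exponents which are valid for all data as in Theorem \ref{th:holder}. The two results together give, in every dimension,
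\[
\theta^*(\gamma)=1-\frac{1+o(1)}{\gamma}\qquad\text{as }\gamma\to+\infty .
\]

\smallskip

To prove Theorem \ref{th:holder} we replace the final condition by a variational inequality in a ball of Lipschitz functions, and look for estimates independent of its radius. As in the adjoint method \cite{Eva,CG}, we integrate a difference of translates of $u$ against $m$. We do so with an exponential weight, and find that players are very unlikely to end at a point which is much more expensive than its neighbors. The final condition forces a polynomial amount of mass to be there, and comparing the two bounds gives the estimate.

The mechanism behind Theorem \ref{th:blowup} is the following. The final condition requires the density to drop at the maximum points of $V$. By symmetry $\nabla u$ vanishes there, and by diffusion it stays below its maximal size in a parabolic neighborhood. For $\gamma$ large, the velocity $|\nabla u|^{\gamma-1}$ is then negligible in that neighborhood. Each length scale can therefore produce only a small part of the required drop, and the velocity has to grow at small scales. We make this precise by working at a scale where a Morrey quotient is almost maximal, a device common in regularity proofs by scaling, see \cite{Sim}.

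Some questions are left open. We do not compute $\gamma_\nu$, nor $\theta^*(\gamma)$ for a given $\gamma$. In particular we do not decide whether solutions are Lipschitz for $\gamma$ close to $2$.

\bigskip

\textbf{Notations.} We write $\gamma'=\gamma/(\gamma-1)$, and identify functions on $\T^N$ with periodic functions on $\R^N$. The H\"older seminorm is $[\,\cdot\,]_\theta$, with $[\,\cdot\,]_0=\osc$. The heat kernel on $\R$ is $G_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}$, and primes on $G_s$ denote derivatives in $y$. The constants $C,c>0$ may change at each occurrence; their dependence is stated where they are used.

\section{Preliminaries}

\subsection{Hamilton-Jacobi equations}

For $\theta\in[0,1]$ let $\Omega_\theta(\cdot,s)=G_{4s}*(\sgn(r)|r|^\theta)$. This function is odd and nondecreasing in $r$, and it solves $\Omega_s=4\Omega_{rr}$. If $0<\theta<1$, then $r^\theta$ is a strict supersolution on $\{r>0\}$. By scaling,
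\begin{equation}\label{e:kappa}
\Omega_\theta(r,Lr^2)=\Omega_\theta(1,L)\,r^\theta,\qquad \Omega_\theta(1,L)<1\qquad\text{for all }r,L>0 .
\end{equation}
The next estimate is a known application of the doubling of variables, see \cite{IL,AC}. We include the proof because we need the constants to be independent of the Hamiltonian.

\begin{lemma}\label{le:mod}
Let $w\in C(\T^N\times[0,S])$ be a classical solution for $s>0$ of $w_s-\Delta w+\mathcal H(\nabla w)=\varphi$, where $\mathcal H$ is continuous and $|\varphi|\le B$. Let $[w(0)]_\theta\le K$, with $\theta\in[0,1]$. Then, for $r=|x-y|$,
\begin{equation}\label{e:mod}
|w(x,s)-w(y,s)|\le K\Omega_\theta(r,s)+2B\int_0^s\Omega_0(r,\tau)\,d\tau .
\end{equation}
In particular, for a universal constant $C$,
\begin{equation}\label{e:grad}
\|\nabla w(s)\|_\infty\le C\big(Ks^{(\theta-1)/2}+B\sqrt s\big).
\end{equation}
\end{lemma}

\begin{proof}
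Call $\Omega$ the right-hand side of \eqref{e:mod}, so that $\Omega_s-4\Omega_{rr}=2B$ for $r,s>0$. Suppose that $w(x,s)-w(y,s)-\Omega(|x-y|,s)-\eps s$ has a positive supremum for some $\eps>0$. By periodicity of $w$ and monotonicity of $\Omega$ in $r$, it is attained, at a point with $s>0$ and $x\ne y$. There $\nabla w(x,s)=\nabla w(y,s)$.

Let $e=(x-y)/r$. The second variations along $(e,-e)$, and along $(e',e')$ for $e'\perp e$, give $\Delta w(x,s)-\Delta w(y,s)\le4\Omega_{rr}$. Therefore
\[
0\le w_s(x,s)-w_s(y,s)-\Omega_s-\eps\le4\Omega_{rr}+2B-\Omega_s-\eps=-\eps,
\]
which is absurd. This proves \eqref{e:mod}. Dividing by $r$ and letting $r\to0$ we get \eqref{e:grad}.
\end{proof}

\subsection{The coupled system}

Since $\gamma>2$, there is $c_\gamma>0$ such that
\begin{equation}\label{e:E}
E(p,p'):=H(p')-H(p)-\nabla H(p)\cdot(p'-p)\ge c_\gamma|p-p'|^\gamma .
\end{equation}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be solutions with the same $m_0$ and $f$, and possibly different final conditions. The computation of Lasry and Lions \cite{LL} gives
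\begin{multline}\label{e:LL}
\int_0^T\!\!\int m_1E(\nabla u_1,\nabla u_2)+m_2E(\nabla u_2,\nabla u_1)+(f(m_1)-f(m_2))(m_1-m_2)\\
=-\int(u_1(T)-u_2(T))(m_1(T)-m_2(T)).
\end{multline}
Indeed, the identity holds with any $t<T$ in place of $T$. One then lets $t\to T$, using that $u_i(t)$ converges uniformly and $m_i(t)$ weakly.

\begin{lemma}\label{le:uniq}
Under \eqref{e:mono}, system \eqref{e:sys} has at most one solution.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{e:LL} is nonpositive, so $\nabla u_1=\nabla u_2$. Then $m_1=m_2$. Hence $u_1-u_2$ is constant, and it vanishes at time $T$.
\end{proof}

We denote by $\Lcal_k$ the set of $k$-Lipschitz functions on $\T^N$, with the uniform topology.

\begin{lemma}\label{le:fixed}
Let $f$ be as in \eqref{e:mono} and bounded, and let $\psi\in\Lcal_k$. Then \eqref{e:sys}, with the final condition replaced by $u(T)=\psi$, has a unique solution. The function $M[\psi]:=m(T)$ is positive, and $M:\Lcal_k\to C(\T^N)$ is continuous.
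\end{lemma}

\begin{proof}
The argument is standard. By \eqref{e:grad}, $|\nabla u|\le C(k+\|f\|_\infty\sqrt T)$ for any Hamiltonian and any density inserted in $f$. We may thus modify $H$ for large $|p|$, to make it globally Lipschitz. The Fokker-Planck equation has then a bounded drift. By the linear theory \cite{LSU}, $m$ has a H\"older bound and a positive lower bound on $\T^N\times[0,T]$, depending only on $k$ and the data.

Schauder's fixed point theorem yields a solution, which is classical for $t<T$ by interior estimates. Uniqueness follows from Lemma \ref{le:uniq} with $g=0$. The continuity of $M$ follows from uniqueness and the compactness given by the bounds above.
\end{proof}

\section{Existence of a H\"older continuous solution}

In this section the assumptions of Theorem \ref{th:holder} are in force. For $\psi\in C(\T^N)$ we set
\[
\rho[\psi]=g^{-1}\big((\psi-V)_+\big).
\]
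The final condition amounts to $u(T)\ge V$ and $m(T)=\rho[u(T)]$. We first impose it in a relaxed form on $\Lcal_k$, then prove a bound independent of $k$, and finally let $k\to+\infty$.

\subsection{The constrained problem}

We use the following theorem of Browder \cite{Bro}. If $\mathcal K$ is a nonempty compact convex subset of a Banach space $X$, and $\mathcal A:\mathcal K\to X^*$ is continuous, then there is $\psi\in\mathcal K$ with $\langle\mathcal A\psi,\tilde\psi-\psi\rangle\ge0$ for all $\tilde\psi\in\mathcal K$.

\begin{proposition}\label{pr:vi}
For every $k\ge\Lip V$ there exists $\psi\in\Lcal_k$ such that
\begin{equation}\label{e:vi}
\int(\rho[\psi]-M[\psi])(\tilde\psi-\psi)\ge0\qquad\text{for all }\tilde\psi\in\Lcal_k .
\end{equation}
Moreover $\psi\ge V$ and $\int\rho[\psi]=1$. For every $z\in\R^N$ and $\eps>0$,
\begin{equation}\label{e:test}
\int e^{(\psi-\psi(\cdot+z))/\eps}\rho[\psi]\le\int e^{(\psi-\psi(\cdot+z))/\eps}M[\psi].
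\end{equation}
\end{proposition}

\begin{proof}
Apply Browder's theorem with $X=C(\T^N)$, $\mathcal A=\rho-M$ and $\mathcal K=\{\psi\in\Lcal_k:|\int\psi|\le R\}$, with $R$ large. If $\int\psi=R$, then $\rho[\psi]>1$ everywhere, and $\tilde\psi=\psi-1$ violates the inequality. If $\int\psi=-R$, then $\rho[\psi]=0$, and $\tilde\psi=\psi+1$ violates it. So $|\int\psi|<R$, and \eqref{e:vi} follows by convexity of $\Lcal_k$.

The choices $\tilde\psi=\psi\pm1$ give $\int\rho[\psi]=1$. The choice $\tilde\psi=\max\{\psi,V\}$ gives $\int M[\psi](V-\psi)_+\le0$, hence $\psi\ge V$. Finally, let $\tilde\psi=\psi-\delta e^{(\psi-\psi(\cdot+z))/\eps}$. For small $\delta>0$ its gradient is almost everywhere a convex combination of $\nabla\psi$ and $\nabla\psi(\cdot+z)$. Thus $\tilde\psi\in\Lcal_k$, and \eqref{e:vi} becomes \eqref{e:test}.
\end{proof}

\subsection{Uniform H\"older bounds}

\begin{proposition}\label{pr:holder}
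Let $0<\theta<\sigma$, and let $\psi$ be given by Proposition \ref{pr:vi}. Then $\|\psi\|_{C^\theta}\le C$, with $C$ independent of $k$.
\end{proposition}

\begin{proof}
The constants in this proof depend only on $\theta$ and the data. Since $\psi\ge V$ and $\int\rho[\psi]=1$, we have $0\le\min(\psi-V)\le g(1)$. So it is enough to bound $K=[\psi]_\theta$, which we may assume to be large. As $\psi$ is Lipschitz and periodic, there are $x_0$ and $z$ such that
\[
\psi(x_0)-\psi(x_0+z)=Kr^\theta,\qquad 0<r=|z|\le D:=\pi\sqrt N .
\]
Let $(u,m)$ be the solution with $u(T)=\psi$, and set $w=u-u(\cdot+z,\cdot)$ and $\eps=r^\sigma$. We estimate the two sides of \eqref{e:test}.

\emph{Upper bound.} Subtracting the two Hamilton-Jacobi equations and using \eqref{e:E},
\[
w_t+\Delta w-\nabla H(\nabla u)\cdot\nabla w\le-c_\gamma|\nabla w|^\gamma+2\|f\|_\infty .
\]
The operator on the left is dual to the Fokker-Planck equation. Therefore
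\[
\frac d{dt}\int e^{w/\eps}m\le\int\Big(\frac{|\nabla w|^2}{\eps^2}-\frac{c_\gamma|\nabla w|^\gamma}{\eps}+\frac{2\|f\|_\infty}{\eps}\Big)e^{w/\eps}m\le\frac C{r^2}\int e^{w/\eps}m .
\]
Here we used that $\max_{\xi\ge0}(\eps^{-2}\xi^2-c_\gamma\eps^{-1}\xi^\gamma)=C\eps^{-2/\sigma}=Cr^{-2}$.

Let $L=T/D^2$, $t_0=T-Lr^2\ge0$ and $\kappa=\Omega_\theta(1,L)<1$. By \eqref{e:mod} and \eqref{e:kappa}, $w(t_0)\le\kappa Kr^\theta+Cr^2$. Integrating on $(t_0,T)$ we obtain
\begin{equation}\label{e:upper}
\int e^{w(T)/\eps}M[\psi]\le C\exp\big(\kappa Kr^{\theta-\sigma}\big).
\end{equation}

\emph{Lower bound.} Let $\kappa'=(1+\kappa)/2$, and fix $\delta\in(0,1/D)$ with $2\delta^\theta\le1-\kappa'$. On the ball $B_{\delta r}(x_0)$ we have $w(T)\ge\kappa'Kr^\theta$. Since $\psi(\cdot+z)\ge V(\cdot+z)$ and $K$ is large, on the same ball
\[
\psi-V\ge w(T)-r\Lip V\ge r^\theta .
\]
The assumption on $g$ then gives $\rho[\psi]\ge cr^{\theta/\beta}$ there, and
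\begin{equation}\label{e:lower}
\int e^{w(T)/\eps}\rho[\psi]\ge c\,r^{N+\theta/\beta}\exp\big(\kappa'Kr^{\theta-\sigma}\big).
\end{equation}

Combining \eqref{e:test}, \eqref{e:upper} and \eqref{e:lower} we find $(\kappa'-\kappa)K\le Cr^{\sigma-\theta}(1+|\log r|)$. The right-hand side is bounded for $r\in(0,D]$, because $\theta<\sigma$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Let $\psi_k$ be given by Proposition \ref{pr:vi}, and let $(u_k,m_k)$ be the solution with $u_k(T)=\psi_k$. Along a subsequence, $m_k(T)$ converges weakly to a measure $\bar m$. By Proposition \ref{pr:holder} we may also assume that $\psi_k\to\psi$ uniformly, where $\psi\ge V$ and $\psi\in C^\theta$ for all $\theta<\sigma$.

By \eqref{e:grad}, the gradients $\nabla u_k$ are bounded uniformly in $k$ on $[0,T-\delta]$, for every $\delta>0$. By parabolic estimates, a subsequence of $(u_k,m_k)$ converges in $C^{2,1}_{\rm loc}(\T^N\times[0,T))$ to a pair $(u,m)$, with $m>0$, which solves the two equations. The comparison principle gives
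\[
\|u_k-u_j\|_\infty\le\|\psi_k-\psi_j\|_\infty+\int_0^T\|f(m_k(t))-f(m_j(t))\|_\infty\,dt,
\]
which tends to $0$ by dominated convergence. So $u$ is continuous up to time $T$, and $u(T)=\psi$.

Testing each equation with the solution of the other one,
\[
\frac1{\gamma'}\int_0^T\!\!\int m_k|\nabla u_k|^\gamma=\int u_k(0)m_0-\int\psi_km_k(T)-\int_0^T\!\!\int f(m_k)m_k\le C .
\]
By H\"older's inequality, $|\int\varphi\,(m_k(T)-m_k(t))|\le C\|\varphi\|_{C^2}(T-t)^{1/\gamma}$ for every smooth $\varphi$. Hence $m(t)\rightharpoonup\bar m$ as $t\to T$.

Letting $k\to+\infty$ in \eqref{e:vi} we get $\langle\rho[\psi]-\bar m,\tilde\psi-\psi\rangle\ge0$ for every Lipschitz function $\tilde\psi$. These functions form a dense linear subspace of $C(\T^N)$, so $\bar m=\rho[\psi]$. Since $\psi\ge V$, this means $\psi=g(\bar m)+V$. Thus $(u,m)$ is a solution. It is unique by Lemma \ref{le:uniq}, and the H\"older bound for $t<T$ follows from \eqref{e:mod}.
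\end{proof}

\section{Blow-up of the gradient}

We now consider the data of Theorem \ref{th:blowup}, with $A\ge1$, so that $|v'|\le2A$. Let $\lambda=g'(1)$. We modify $f$ outside $[1/2,2]$ and $g$ outside a neighborhood of $1$, preserving \eqref{e:mono}, in such a way that $f$ is bounded and
\begin{equation}\label{e:slope}
\frac\lambda2\le\frac{g(a)-g(b)}{a-b}\le2\lambda\qquad\text{for all }a\ne b .
\end{equation}
After moving the constant $g(0)$ into $V$, Theorem \ref{th:holder} provides a solution $(u,m)$ of the modified system. We will see in Lemma \ref{le:apriori} that $m\to1$ uniformly as $n\to+\infty$. For large $n$ this pair is therefore the unique solution of the original system as well.

\subsection{Rescaling and a priori bounds}

By uniqueness, $u$ and $m$ depend only on $x=x_1$ and $t$, and they are even and $2\pi/n$-periodic in $x$. We use the variables
\[
y=nx,\qquad s=n^2(T-t)\in[0,S],\qquad S=n^2T,
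\]
and we regard
\[
p=u_x,\qquad\mu=n(m-1),\qquad h=m|p|^{\gamma-2}p
\]
as functions of $(y,s)$. We also write $U(y)=n\,u(y/n,T)$ and $\mu_0=\mu(\cdot,0)$. All these functions are $2\pi$-periodic in $y$. Moreover $p$ and $h$ are odd, and $\mu_0$ has zero mean. The equations become
\begin{gather}
p_s-p_{yy}=F_y,\qquad F:=\frac1n\big(f(m)-f(1)-H(p)\big),\label{e:p}\\
\mu(s)=\int_s^SG'_{\tau-s}*h(\tau)\,d\tau.\label{e:mu}
\end{gather}
We denote by $C_A$ constants depending on $A,\gamma,f,g,T$, but not on $n$.

\begin{lemma}\label{le:apriori}
For $n$ large we have $\|m-1\|_\infty\le C_A/n$, and $\int_{-\pi}^\pi|p(y,s)|^\gamma dy\le C_A$ for all $s>0$. Moreover, for $0<s\le S$ and $\theta\in[0,1]$,
\begin{align}
|p|&\le C[U]_\theta\,s^{(\theta-1)/2}+C_A/n,\label{e:pbound}\\
|F|&\le\frac1{\gamma\sqrt s}\big(|p|+s^{-\nu/(2\gamma)}\big),\label{e:Fbound}
\end{align}
where $C$ is universal.
\end{lemma}

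\begin{proof}
We start in the original variables, with the usual second order estimate. Apply \eqref{e:LL} to $(u,m)$ and its translate by $z$, and call $d$ the difference of the final densities. By \eqref{e:slope}, the right-hand side of \eqref{e:LL} is at most $2A|z|\|d\|_2-\frac\lambda2\|d\|_2^2$. Dividing by $z^2$ and using Fatou's lemma,
\[
\int m_x(T)^2+\int_0^T\!\!\int\big(mH''(u_x)u_{xx}^2+f'(m)m_x^2\big)\le C_A .
\]
In particular $\osc u(T)\le C_A$, so that $|u_x(\cdot,0)|\le C_A$ by \eqref{e:grad}. Let $\Phi(m)=\int_0^mf$. Integrating by parts, for $t<T$,
\[
\frac d{dt}\int\big(mH(u_x)-\Phi(m)\big)=\int\big(mH''(u_x)u_{xx}^2+f'(m)m_x^2\big).
\]
Since $|\Phi(m)|\le\|f\|_\infty m$, we obtain $\int m|u_x|^\gamma\le C_A$ for all $t<T$.

In the new variables this gives $\|h(s)\|_{L^{\gamma'}(-\pi,\pi)}\le C_A\|m(s)\|_\infty^{1/\gamma}$. For $2\pi$-periodic $\varphi$ one has
\[
\|G'_\tau*\varphi\|_\infty\le C\tau^{-\frac12-\frac1{2\gamma'}}e^{-\tau/2}\|\varphi\|_{L^{\gamma'}(-\pi,\pi)},
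\]
and the factor on the right is integrable on $(0,+\infty)$. So \eqref{e:mu} yields $\|m-1\|_\infty\le C_An^{-1}\|m\|_\infty^{1/\gamma}$, with norms taken on $\R\times[s,S]$ for any $s>0$. The first two claims follow. As a consequence $U'\in L^\gamma(-\pi,\pi)$ and $[U]_{1/\gamma'}\le C_A$.

The function $w=n(u-f(1)(T-t))$ satisfies $w_y=p$, $w|_{s=0}=U$ and
\[
|w_s-w_{yy}+n^{-1}H(w_y)|=n^{-1}|f(m)-f(1)|\le C_An^{-2}.
\]
Thus \eqref{e:pbound} follows from \eqref{e:grad}. Finally, we use \eqref{e:pbound} with $\theta=1/\gamma'$ and $s\le n^2T$ to get
\[
\sqrt s\,n^{-1}|p|^{\gamma-1}\le C_An^{-1/\gamma'},\qquad s^{\frac12+\frac\nu{2\gamma}}\,n^{-1}|f(m)-f(1)|\le C_An^{-1/\gamma'}.
\]
This implies \eqref{e:Fbound} for $n$ large.
\end{proof}

By these bounds, $p(s)\rightharpoonup U'$ in $L^\gamma_{\rm loc}$ as $s\to0$, and \eqref{e:mu} holds also at $s=0$.

\subsection{Estimates at a single scale}\label{ss:scale}

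In this subsection $p,F,U,h,\mu_0$ stand for rescaled versions of the functions above. They are periodic in $y$, with an arbitrary period, and $0<s\le S$ with $1\le S<+\infty$. We extend $p$ and $h$ by zero for $s>S$, and we set $Q_r=(-r,r)\times(0,r^2)$. We use the following properties.
\begin{enumerate}
\item[(a)] The function $p$ is odd in $y$, and $s^{\nu/(2\gamma)}p$ is bounded. It solves $p_s-p_{yy}=F_y$ with initial datum $q=U'\in L^\gamma_{\rm loc}$, and \eqref{e:Fbound} holds.
\item[(b)] We have $h=m|p|^{\gamma-2}p$, with $m$ even and $1/2\le m\le2$, and $\mu_0=\int_0^SG'_s*h(s)\,ds$.
\item[(c)] For every $r>0$, $\iint_{Q_r}|p|^\gamma\le r^{3-\nu}$.
\end{enumerate}
From now on $\gamma\ge16$, the constants $C,c$ \emph{depend only on $\nu$}, and $o(1)$ denotes quantities which tend to $0$ as $\gamma\to+\infty$, uniformly with respect to the functions involved.

We first show that the velocity is small inside parabolas with vertex at the origin.

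\begin{lemma}\label{le:point}
Assume (a) and (c), with $\gamma$ large depending on $\nu$. Then $\osc_{[-4,4]}U\le C$, and
\begin{equation}\label{e:point}
|p(y,s)|^{\gamma-1}\le s^{-\nu/(2\gamma')}\,\vartheta_\gamma(y/\sqrt s).
\end{equation}
Here $\vartheta_\gamma$ depends only on $\nu$ and $\gamma$, $\vartheta_\gamma(z)\le C(1+|z|)^3$, and $\vartheta_\gamma\to0$ locally uniformly as $\gamma\to+\infty$.
\end{lemma}

\begin{proof}
Let $\omega(y,s)=s^{-\nu/(2\gamma)}(1+|y|/\sqrt s)^{3/\gamma}$, and let $\Lambda=\sup|p|/\omega$, which is finite by (a). For $\tau<s$,
\[
\omega(y',\tau)\le(s/\tau)^{1/4}\big(1+|y-y'|/\sqrt s\big)\,\omega(y,s),
\]
and therefore
\begin{equation}\label{e:conv}
|G'_{s-\tau}|*\omega(\tau)\le C(s-\tau)^{-1/2}(s/\tau)^{1/4}\omega(s).
\end{equation}
By \eqref{e:Fbound}, $|F|\le\gamma^{-1}s^{-1/2}(\Lambda+1)\omega$. Duhamel's formula and \eqref{e:conv} then give, for $0\le\tau<s$,
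\begin{equation}\label{e:duh}
|p(s)-G_{s-\tau}*p(\tau)|\le\frac C\gamma(\Lambda+1)\,\omega(s).
\end{equation}

Let $y>0$ and $0<\tau<s/2$. Since $p$ is odd, $G_{s-\tau}*p(\tau)$ at $y$ is the integral of $p(\tau)$ on $(0,+\infty)$ against the nonnegative kernel $G_{s-\tau}(y-\cdot)-G_{s-\tau}(y+\cdot)$. The mass of this kernel is at most $\chi(y/\sqrt s)$, where $\chi(z)=\erf(|z|/\sqrt2)<1$. By H\"older's inequality, and since $G_{s-\tau}\le\sqrt2\,G_s$,
\[
|G_{s-\tau}*p(\tau)|^\gamma\le\sqrt2\,\chi^{\gamma-1}\,G_s*|p(\tau)|^\gamma .
\]
Splitting $\R$ into the sets $\{j\sqrt s\le|y-y'|<(j+1)\sqrt s\}$ and using (c),
\[
\frac2s\int_0^{s/2}G_s*|p(\tau)|^\gamma\,d\tau\le Cs^{-3/2}\sum_{j\ge0}e^{-j^2/4}\big(|y|+(j+1)\sqrt s\big)^{3-\nu}\le C\omega(y,s)^\gamma .
\]
We choose $\tau$ for which the integrand does not exceed its mean, and use \eqref{e:duh}. This yields
\[
|p|\le\Big(C^{1/\gamma}\chi^{1/\gamma'}+\frac C\gamma(\Lambda+1)\Big)\omega .
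\]
Hence $\Lambda\le2$ for $\gamma$ large, and \eqref{e:point} holds with
\[
\vartheta_\gamma(z)=\big(C^{1/\gamma}\chi(z)^{1/\gamma'}+3C/\gamma\big)^{\gamma-1}(1+|z|)^3 .
\]
The first factor is bounded independently of $\gamma$. It tends to $0$ locally uniformly because $\chi<1$.

By \eqref{e:duh} with $\tau=0$ we have $|G_s*q|\le C\omega(s)$. In particular $G_1*U$ has Lipschitz constant at most $C$ on $[-4,4]$. Moreover $\partial_s(G_s*U)=G'_{s/2}*(G_{s/2}*q)$. By \eqref{e:conv} this is bounded by $Cs^{-1/2}\omega\le Cs^{-3/4}$ on $[-4,4]\times(0,1]$. Integrating in $s$ we obtain the bound on the oscillation of $U$.
\end{proof}

The next estimate says that if (c) is almost an equality at some scale, then the final density oscillates at that scale.

\begin{proposition}\label{pr:coerc}
Assume (a), (b), (c) and $\iint_{Q_1}|p|^\gamma\ge1/2$, with $\gamma$ large depending on $\nu$. Then $\osc_{[-2,2]}\mu_0\ge c$.
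\end{proposition}

\begin{proof}
Fix an even function $\eta\in C_c^\infty(-2,2)$, with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Integrating by parts and using Lemma \ref{le:point},
\begin{equation}\label{e:pair}
\Big|\int_\R\eta q\,\varphi\,dy\Big|\le C\|\varphi\|_{C^1([-2,2])}\qquad\text{for all }\varphi\in C^1 .
\end{equation}
We test $h$ with
\[
\zeta(s)=G_s*(\eta q)+aG'_s,\qquad a=\int_\R y\,\eta q\,dy .
\]
Note that $|a|\le C$. The function $W=\int_0^SG_s*h(s)\,ds$ is odd, $W'=\mu_0$, and $\iint hG'_s=-\mu_0(0)$. Hence, by \eqref{e:pair},
\begin{equation}\label{e:above}
\iint h\zeta=\int_\R\eta q\,\big(W(y)-\mu_0(0)y\big)\,dy\le C\osc_{[-2,2]}\mu_0 .
\end{equation}

To bound the same integral from below, fix $s_0\in(0,1)$ and set $R=G_s*(\eta q)-\eta p$. Then
\[
\iint h\zeta=\int_0^{s_0}\!\!\int_\R\eta hp+\int_0^{s_0}\!\!\int_\R hR+a\int_0^{s_0}\!\!\int_\R hG'_s+\int_{s_0}^S\!\int_\R h\zeta=:I_1+I_2+I_3+I_4 .
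\]
In the rest of the proof, the terms $o(1)$ may depend on $s_0$.

\emph{The term $I_1$.} By \eqref{e:point}, $|p|^\gamma=o(1)$ on $[-1,1]\times[s_0,1]$. Since $hp\ge|p|^\gamma/2$, we get $I_1\ge1/4-o(1)$.

\emph{The term $I_2$.} The function $R$ vanishes at $s=0$ and solves
\[
R_s-R_{yy}=(2\eta'p-\eta F)_y+\eta'F-\eta''p .
\]
Let $\delta=\sqrt{s_0}+1/\gamma$ and $Z=(|p|+s^{-\nu/(2\gamma)})\mathbf 1_{\{|y|\le2\}}$. By (c), $\|Z\|_{L^\gamma(\R\times(0,1))}\le C$. By \eqref{e:Fbound}, for $s\le s_0$,
\begin{equation}\label{e:R}
|R(s)|\le C\delta\int_0^s\tau^{-1/2}\big(|G'_{s-\tau}|+G_{s-\tau}\big)*Z(\tau)\,d\tau .
\end{equation}
Substituting $\tau=s\xi$, we find $\|R(s)\|_\gamma\le C\delta\int_0^1(1-\xi)^{-1/2}\xi^{-1/2}\|Z(s\xi)\|_\gamma\,d\xi$. Minkowski's inequality gives
\[
\|R\|_{L^\gamma(\R\times(0,s_0))}\le C\delta\int_0^1(1-\xi)^{-\frac12}\xi^{-\frac12-\frac1\gamma}\,d\xi\le C\delta .
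\]
Since $\|h\|_{L^{\gamma'}(Q_3)}\le C$, the region $\{|y|\le3\}$ contributes at most $C\delta$ to $|I_2|$.

If $|y|\ge3$ and $|y'|\le2$, then $|y-y'|\ge|y|/3\ge1$. So \eqref{e:R} gives $|R(y,s)|\le C\delta e^{-y^2/(45s)}$ for $|y|\ge3$. By \eqref{e:point}, $|h|\le Cs^{-1/2}(1+|y|/\sqrt s)^3$ for $s\le1$. Altogether $|I_2|\le C\delta$, with $C$ independent of $s_0$.

\emph{The term $I_3$.} By \eqref{e:point} and dominated convergence, and because $\nu<1$,
\[
|I_3|\le C\int_0^1s^{-(1+\nu)/2}\,ds\int_\R\vartheta_\gamma(z)|z|e^{-z^2/4}\,dz=o(1).
\]

\emph{The term $I_4$.} Since $\eta q$ is odd, the choice of $a$ gives
\[
\zeta(y,s)=\int_\R(\eta q)(y')\Big[G_s(y-y')-G_s(y)+y'G'_s(y)-\frac{(y')^2}2G''_s(y)\Big]dy' .
\]
By \eqref{e:pair} and Taylor's formula, for $s\ge s_0$,
\[
|\zeta(y,s)|\le C\sup_{|y'|\le2}|G'''_s(y-y')|\le C(s_0)\,s^{-2}e^{-y^2/(16s)} .
\]
Therefore $|I_4|\le C(s_0)\int_{s_0}^{+\infty}s^{-3/2}ds\int_\R\vartheta_\gamma(z)e^{-z^2/16}dz=o(1)$.

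We have shown that $\iint h\zeta\ge1/4-C\sqrt{s_0}-o(1)$. Choosing first $s_0$ small and then $\gamma$ large, this is at least $1/8$. The conclusion follows from \eqref{e:above}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:blowup}]
We return to the $2\pi$-periodic functions of Lemma \ref{le:apriori}. The parameters are taken large in the order $\gamma$, $A$, $n$. Existence, uniqueness and the bounds on $m$ have already been proved. By \eqref{e:slope}, $u(T)$ and $m(T)$ belong to the same H\"older spaces.

Assume by contradiction that $U\in C^{1-\nu/\gamma}$. By \eqref{e:pbound}, $s^{\nu/(2\gamma)}p$ is bounded. Hence
\[
\Mcal:=\max\Big\{1,\ \sup_{r>0}\,r^{\nu-3}\iint_{Q_r}|p|^\gamma\Big\}<+\infty .
\]
For $0<r\le\sqrt S$ let $P=(\Mcal r^{-\nu})^{1/\gamma}$. The functions
\begin{equation}\label{e:resc}
\frac{p(ry,r^2s)}{P},\qquad\frac{rF(ry,r^2s)}{P},\qquad\frac{U(ry)}{rP},\qquad\frac{h(ry,r^2s)}{P^{\gamma-1}},\qquad\frac{\mu_0(ry)}{rP^{\gamma-1}}
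\end{equation}
satisfy (a), (b) and (c) of Section \ref{ss:scale}, with $S/r^2$ in place of $S$. Note that \eqref{e:Fbound} is preserved because $\Mcal\ge1$.

\emph{Step 1: estimates in terms of $\Mcal$.} Take $r=1$ in \eqref{e:resc}. Lemma \ref{le:point} and periodicity give
\begin{equation}\label{e:oscU}
\osc U\le C\Mcal^{1/\gamma}.
\end{equation}
We insert this in \eqref{e:pbound} with $\theta=0$. Since $C_A/n\le S^{-1/4}$ for $n$ large, we get $|p|\le C\Mcal^{1/\gamma}s^{-1/4}$ for $s\ge1$. So there is $s_1\ge2$, depending only on $\nu$, such that
\begin{equation}\label{e:tail}
|p|\le\Mcal^{1/\gamma}s^{-1/8}\qquad\text{for }s\ge s_1 .
\end{equation}
Together with the definition of $\Mcal$, this gives
\begin{equation}\label{e:period}
\int_0^S\!\!\int_{-\pi}^\pi|p|^\gamma\le C\Mcal .
\end{equation}
We now estimate $\mu_0(0)=-\iint hG'_s$, using \eqref{e:point} for $s\le s_1$ and \eqref{e:tail} for $s\ge s_1$:
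\begin{equation}\label{e:center}
|\mu_0(0)|\le C\Mcal^{1/\gamma'}\Big(\int_\R\vartheta_\gamma(z)|z|e^{-z^2/4}\,dz+\int_2^{+\infty}s^{-(\gamma-1)/8}\,ds\Big)=o(1)\,\Mcal^{1/\gamma'} .
\end{equation}

\emph{Step 2: a bound on $\Mcal$.} We claim that, for $A$ large depending on $\nu,\gamma,\lambda$,
\begin{equation}\label{e:Mbound}
\lambda\Mcal^{1/\gamma'}\le CA .
\end{equation}
This is clear if $\Mcal=1$. Otherwise, choose $r$ such that $\iint_{Q_r}|p|^\gamma\ge\frac12\Mcal r^{3-\nu}$. If $r\ge\pi$, the left-hand side is at most $Cr\Mcal$ by \eqref{e:period}. Hence $r\le C$, and in particular $r\le\sqrt S$ for $n$ large.

We apply Proposition \ref{pr:coerc} and Lemma \ref{le:point} to \eqref{e:resc} with this $r$. By the final condition and \eqref{e:slope},
\[
c\,rP^{\gamma-1}\le\osc_{[-2r,2r]}\mu_0\le\frac2\lambda\big(\osc_{[-2r,2r]}U+\osc_{[-2r,2r]}v\big)\le\frac{Cr}\lambda(P+A).
\]
If $P\ge A$, this forces $\lambda A^{\gamma-2}\le C$, which is false for $A$ large. So $P<A$ and $\lambda P^{\gamma-1}\le CA$. Since $\Mcal^{1/\gamma'}=P^{\gamma-1}r^{\nu/\gamma'}$ and $r\le C$, the claim follows.

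\emph{Step 3: the contradiction.} By the final condition, for $|y|\le\pi$,
\[
n\,g\Big(1+\frac{\mu_0(y)}n\Big)-n\,g\Big(1+\frac{\mu_0(0)}n\Big)=A(1-\cos y)+e(y),\qquad|e(y)|\le\osc U+\pi .
\]
Then \eqref{e:slope} gives $\lambda(\mu_0(y)-\mu_0(0))\ge\frac A2(1-\cos y)-2(\osc U+\pi)$. We average in $y$, recalling that $\mu_0$ has zero mean. Using \eqref{e:oscU}, \eqref{e:center} and \eqref{e:Mbound} we arrive at
\[
\frac A2\le\lambda|\mu_0(0)|+2\osc U+2\pi\le o(1)\,A+C\Big(\frac{CA}\lambda\Big)^{\frac1{\gamma-1}}+2\pi .
\]
The factor $o(1)$ depends only on $\nu$ and $\gamma$. We fix $\gamma_\nu$ so large that, for $\gamma\ge\gamma_\nu$, this factor is at most $1/4$ and the results of Section \ref{ss:scale} apply. The last inequality is then false for $A\ge A_0(\nu,\gamma,g)$. Hence $U\notin C^{1-\nu/\gamma}$.

Finally, if $\|\nabla u(t)\|_\infty$ were bounded along a sequence of times tending to $T$, then $u(T)$ would be Lipschitz, which we have just excluded.
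\end{proof}

\begin{remark}
The result can also be read in terms of the optimal velocity $-\nabla H(\nabla u)$. In these examples it is bounded in $L^{\gamma'}(\T^N)$ uniformly in time, by Lemma \ref{le:apriori}. It is not bounded in $L^{\gamma'/\nu}(\T^N)$, since in one variable $W^{1,\gamma/\nu}\subset C^{1-\nu/\gamma}$. Thus, for any given $r>1$, its $L^r$ norm can blow up at the final time when $\gamma$ is large.
\end{remark}

\end{document}
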